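\documentclass[11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan,linktocpage=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\X}{\boldsymbol{x}}
\newcommand{\TT}{\boldsymbol{T}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
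\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\cdes}{cdes}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\cDes}{cDes}
\DeclareMathOperator{\SYT}{SYT}
\DeclareMathOperator{\Hilb}{Hilb}

\title{The Super Nabla Operator and Cyclic Descents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute all powers of the super nabla operator on $e_n$ and on $p_n$ at $t=1/q$. The answer is a subtraction-free sum over tuples of standard tableaux, governed by their cyclic descents. It shows that $\nabla_\ast^k e_n$ is Schur positive in all of its $k+1$ alphabets at every real point $q>0$ of the hyperbola $qt=1$, although such positivity is known to fail coefficientwise in two parameters. It also tells exactly which coefficients vanish there. Using graded complete intersections, we then prove the monomial positivity conjecture of Bergeron, Haglund, Iraci and Romero at $t=1/q$, coefficient by coefficient, except when all the indexing partitions are rectangles. There is no exception after one application of $\nabla$.
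\end{abstract}

\maketitle
{\setcounter{tocdepth}{1}\parskip=0pt\footnotesize \tableofcontents}

\section{Introduction}

Much of the combinatorics of Macdonald polynomials concerns operators that act diagonally on the modified basis $\Ht_\mu=\Ht_\mu(\X;q,t)$. The best known is $\nabla$, with eigenvalue $T_\mu=\prod_{(i,j)\in\mu}q^it^j$, for which $\nabla e_n$ is the Frobenius characteristic of the diagonal harmonics \cite{Hai02}. Bergeron, Haglund, Iraci and Romero \cite{BHIR} introduced an operator from which the others can be recovered, the \emph{super nabla operator}
\[ \nabla_\ast\colon \Lambda\to\Lambda\otimes\Lambda,\qquad \nabla_\ast\Ht_\mu=\Ht_\mu\otimes\Ht_\mu . \]
They conjectured that $\nabla_\ast e_n$ is $(s\otimes s)$-positive, and that every $\nabla_\ast^ke_n$ is monomial positive \cite[Conjectures 7.1 and 7.2]{BHIR}. They also found that Schur positivity breaks down for three alphabets: in $\nabla_\ast^2e_6$, the coefficient of $s_{42}\otimes s_{42}\otimes s_{33}$ has constant term $-1$. At $t=1$ they proved positivity for every $k$, by means of multi-labeled Dyck paths.

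Since the paper of Garsia and Haiman \cite{GH96}, the specialization $t=1$ has had a companion, $t=1/q$, where area generating functions give way to major indices and $q$-binomial coefficients. Positivity at $t=1/q$ was previously available for coefficients in which all the Schur functions but one are hooks. These are coefficients of Delta operators. Haglund, Remmel and Wilson \cite{HRW} evaluated $\Delta_fe_n$ at $t=1/q$, and for $\Delta_f\nabla e_n$ positivity in both parameters follows from Haiman's vanishing theorem \cite{Hai02}. Our purpose is to treat arbitrary shapes in any number of alphabets.

Throughout, $n\geq2$ and $k,m\geq0$. For symmetric functions $f_0,\dots,f_k$ of degree $n$, set
\begin{equation}\label{eq:C}
C_m(f_0,\dots,f_k)=\big\langle \nabla_\ast^k\nabla^m e_n,\ f_0\otimes\cdots\otimes f_k\big\rangle\Big|_{t=1/q}.
\end{equation}
Thus $f_i=s_{\lambda^i}$ gives the Schur coefficients and $f_i=h_{\alpha^i}$ gives the monomial coefficients. The conjectures above concern $m=0$.

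Adin, Reiner and Roichman \cite{ARR} showed that the descent set of standard tableaux of shape $\lambda$ extends to a \emph{cyclic} descent set precisely when $\lambda$ is not a hook. So their theory begins where the Delta operators stop, and it turns out to supply the missing coefficients. Write $\cdes$ for the number of cyclic descents.

\begin{theorem}\label{thm:formula}
If none of $\lambda^0,\dots,\lambda^k\vdash n$ is a hook, then
\[ C_m(s_{\lambda^0},\dots,s_{\lambda^k})=\frac{q^{(m+1)\binom n2}}{[n]_q}\sum_{T_0,\dots,T_k} q^{\maj(T_0)+\dots+\maj(T_k)-(n-1)E}\qbin{E}{n-1}, \]
where $T_i$ runs over $\SYT(\lambda^i)$ and $E=mn+\cdes(T_0)+\dots+\cdes(T_k)$.
\end{theorem}

A version that also allows hooks is Proposition~\ref{prop:general}. It has the following consequence.

\begin{theorem}\label{thm:schur}
For all $\lambda^0,\dots,\lambda^k\vdash n$, we have
\[ [n]_q\,C_m(s_{\lambda^0},\dots,s_{\lambda^k})\in\N[q,q^{-1}]. \]
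It is nonzero if and only if $mn+\sum_i(n-\lambda^i_1)\geq n-1$. In particular, $\nabla_\ast^k\nabla^me_n$ has nonnegative Schur coefficients whenever $q>0$ and $qt=1$.
\end{theorem}

Removing the factor $[n]_q$ is the delicate step. Already for $k=0$ it includes the positivity of the $q$-Fuss--Catalan numbers, which Haiman \cite{Hai94} deduced from the unimodality of Gaussian coefficients. That argument does not apply here, as the sums over tableaux need not be unimodal. Instead we group the terms into orbits under rotation, and realize each quotient as the Hilbert series of a module over a one-dimensional complete intersection.

\begin{theorem}\label{thm:integral}
Let $\alpha^0,\dots,\alpha^k$ and $\lambda^0,\dots,\lambda^k$ be partitions of $n$.
\begin{enumerate}
\item If $m\geq1$, or if some $\alpha^i$ is not a rectangle, then $C_m(h_{\alpha^0},\dots,h_{\alpha^k})\in\N[q,q^{-1}]$.
\item If $m\geq1$ and no $\lambda^i$ is a hook, then $C_m(s_{\lambda^0},\dots,s_{\lambda^k})\in\N[q,q^{-1}]$.
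\end{enumerate}
\end{theorem}

The second family studied in \cite{BHIR} is $\nabla_\ast^k\nabla\omega(p_n)$. For it there is no denominator, and the result holds without exception.

\begin{theorem}\label{thm:power}
For $m\geq1$, every Schur coefficient of $\nabla_\ast^k\nabla^m\omega(p_n)$ lies in $\N[q,q^{-1}]$ at $t=1/q$.
\end{theorem}

These results fall short of the questions asked in \cite{BHIR}. They concern one specialization, and they decide neither of the two-parameter conjectures. The cases that remain at $t=1/q$ are listed in Section~\ref{sec:further}.

\section{Combinatorial definitions}\label{sec:defs}

We write $[a]_q=1+q+\dots+q^{a-1}$ and $(q)_a=(1-q)\cdots(1-q^a)$. For integers $a,b\geq0$, the Gaussian coefficient $\qbin ab$ is zero if $a<b$. Inside a plethystic bracket, $[a]_q$ is the alphabet $1,q,\dots,q^{a-1}$. The symbol $\chi(\cdot)$ is $1$ if its argument is true and $0$ otherwise.

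Let $\SYT(\lambda)$ be the set of standard tableaux of shape $\lambda\vdash n$. For $T\in\SYT(\lambda)$, the descent set $\Des(T)$ consists of those $i$ for which $i+1$ lies in a later row than $i$. Its size is $\des(T)$ and its sum is $\maj(T)$. In terms of Gessel's fundamental quasisymmetric functions $F_S$, with $S\subseteq\{1,\dots,n-1\}$, we have $s_\lambda=\sum_TF_{\Des(T)}$.

Identify $\ZZ/n$ with $\{1,\dots,n\}$. For $D\subseteq\ZZ/n$, put
\[ \maj(D)=\sum_{i\in D,\ i\neq n}i, \]
and call $D+1$ the \emph{rotation} of $D$. Rotating adds $1$ to the contribution of every element, except that the contribution $n-1$ becomes $0$. Hence
\begin{equation}\label{eq:rotate}
\maj(D+1)=\maj(D)+|D|-n\,\chi(n-1\in D).
\end{equation}

\begin{definition}
A symmetric function $f$ of degree $n$ is \emph{cyclic} if there is a finite multiset $\DD(f)$ of subsets of $\ZZ/n$, invariant under rotation, such that
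\[ f=\sum_{D\in\DD(f)}F_{D\setminus\{n\}}. \]
We fix such a multiset and write
\[ K_f(z)=\sum_{D\in\DD(f)}q^{\maj(D)}z^{|D|}. \]
\end{definition}

\begin{example}
By MacMahon's formula, $h_\alpha=\sum_wF_{\Des(w)}$, summed over the words $w$ of content $\alpha$. So $h_\alpha$ is cyclic: take the sets $\{i\in\ZZ/n\mid w_i>w_{i+1}\}$, with indices read modulo $n$.
\end{example}

The corresponding fact for tableaux is much deeper. It was derived in \cite{ARR} from Postnikov's positivity theorem for toric Schur polynomials \cite{Pos}, and Huang \cite{Hua} later gave an explicit construction.

\begin{theorem}[{\cite[Theorem 1.1]{ARR}}]\label{thm:ARR}
If $\lambda\vdash n$ is not a hook, there are nonempty proper subsets $\cDes(T)\subset\ZZ/n$, for $T\in\SYT(\lambda)$, and a permutation $p$ of $\SYT(\lambda)$, such that
\[ \cDes(T)\setminus\{n\}=\Des(T)\qquad\text{and}\qquad\cDes(pT)=\cDes(T)+1. \]
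\end{theorem}

In particular $s_\lambda$ is cyclic. Setting $\cdes(T)=|\cDes(T)|$, we have $K_{s_\lambda}(z)=\sum_Tq^{\maj(T)}z^{\cdes(T)}$. For instance, the two tableaux of shape $(2,2)$ have cyclic descent sets $\{2,4\}$ and $\{1,3\}$, so $K_{s_{22}}=(q^2+q^4)z^2$.

\begin{lemma}\label{lem:max}
If $\lambda$ is not a hook, the largest value of $\cdes$ on $\SYT(\lambda)$ is $n-\lambda_1$.
\end{lemma}

\begin{proof}[\bf Proof]
Every proper subset of $\ZZ/n$ has a rotation that avoids $n$. So $\cdes$ and $\des$ have the same maximum. If $i+1$ lies in the first row, then $i$ is not a descent, whence $\des\leq n-\lambda_1$. Equality holds for the tableau filled column by column.
\end{proof}

\section{Symmetric function manipulations}\label{sec:sym}

\subsection{Setting $t=1/q$}
We use the classical specialization (see \cite[Section 3.3]{BHIR})
\[ \Ht_\mu(\X;q,1/q)=\frac{s_\mu[\X/(1-q)]}{s_\mu[1/(1-q)]}. \]
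These functions form a basis over $\mathbb{Q}(q)$. Hence the coefficients of $e_n$ and $p_n$ in the Macdonald basis have no pole at $t=1/q$, and we may specialize before applying our operators.

For $0\leq l\leq n-1$, let $H_l$ be this specialization for the hook $\mu_l=(n-l,1^l)$. Put $z_l=q^{-l}$, so that $T_{\mu_l}=q^{\binom n2}z_l^n$. With $a=n-1-l$, define
\[ c_l=\frac{(-q)^a\,q^{\binom{l+1}2}}{[n]_q\,(q)_a\,(q)_l}. \]
The first identity below is the computation behind the evaluation of $\Delta_fe_n$ in \cite{HRW}.

\begin{lemma}\label{lem:hooks}
For every integer $u\geq1$,
\begin{equation}\label{eq:en}
\sum_{l=0}^{n-1}c_l\,z_l^{u-1}H_l=q^{-(n-1)(u-1)}\,\frac{e_n\big[\X\,[u]_q\big]}{[u]_q}.
\end{equation}
In particular $e_n=\sum_lc_lH_l$. Moreover,
\begin{equation}\label{eq:pn}
\omega(p_n)=q^{1-n}[n]_q\sum_{l=0}^{n-1}c_l\,z_l^{-1}H_l .
\end{equation}
\end{lemma}

\begin{proof}[\bf Proof]
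The dual Cauchy identity gives
\[ e_n\big[\X\,[u]_q\big]=\sum_{\mu\vdash n}s_\mu[\X/(1-q)]\;s_{\mu'}[1-q^u]. \]
The last factor vanishes unless $\mu$ is a hook, and equals $(-q^u)^a(1-q^u)$ for $\mu=\mu_l$. By the hook length formula,
\[ s_{\mu_l}[1/(1-q)]=\frac{q^{\binom{l+1}2}}{(1-q^n)(q)_a(q)_l}. \]
So the coefficient of $H_l$ is $[u]_q\,q^{(u-1)a}c_l$. Since $q^a=q^{n-1}z_l$, this is \eqref{eq:en}. For \eqref{eq:pn}, use $p_n=(1-q^n)\,p_n[\X/(1-q)]$ and $p_n=\sum_l(-1)^ls_{\mu_l}$. The coefficient of $H_l$ in $\omega(p_n)=(-1)^{n-1}p_n$ is then $[n]_q\,q^{-a}c_l$.
\end{proof}

Consequently
\begin{equation}\label{eq:master}
C_m(f_0,\dots,f_k)=q^{m\binom n2}\sum_{l=0}^{n-1}c_l\,z_l^{mn}\prod_{i=0}^k\langle H_l,f_i\rangle ,
\end{equation}
which is symmetric in $f_0,\dots,f_k$.

\subsection{Hook Macdonald polynomials}
Stembridge \cite{Ste} determined the $q,t$-Kostka polynomials for hooks. In the modified normalization his formula reads
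\begin{equation}\label{eq:stem}
\langle\Ht_{\mu_l},s_\lambda\rangle=\sum_{T\in\SYT(\lambda)}\ \prod_{\substack{i\in\Des(T)\\ i<n-l}}q^i\prod_{\substack{i\in\Des(T)\\ i\geq n-l}}t^{\,n-i}.
\end{equation}
At $t=1/q$ the weights in this formula acquire a cyclic symmetry.

\begin{proposition}\label{prop:eigen}
Let $0\leq l\leq n-1$.
\begin{enumerate}
\item If $f$ is cyclic, then $\langle H_l,f\rangle=K_f(z_l)$.
\item For $0\leq d\leq n-1$, we have $\langle H_l,s_{(n-d,1^d)}\rangle=e_d\big[z_l[n]_q-1\big]$.
\end{enumerate}
\end{proposition}

\begin{proof}[\bf Proof]
For $1\leq i\leq n$, let $\xi_i=q^i$ if $i<n-l$, and $\xi_i=q^{i-n}$ otherwise. By \eqref{eq:stem}, $\langle H_l,\cdot\rangle$ is the restriction to symmetric functions of the linear map $F_S\mapsto\prod_{i\in S}\xi_i$.

Now $\xi_n=1$, and $\xi_i=z_l\,q^{r}$, where $r\in\{0,\dots,n-1\}$ is the residue of $i+l$ modulo $n$. Therefore
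\[ \langle H_l,f\rangle=\sum_{D\in\DD(f)}\prod_{i\in D}\xi_i=\sum_{D\in\DD(f)}z_l^{|D|}q^{\maj(D+l)}. \]
As $\DD(f)$ is invariant under rotation, this proves (1).

The descent sets of the tableaux of shape $(n-d,1^d)$ are the $d$-subsets of $\{1,\dots,n-1\}$, each occurring once. Since $\xi_1+\dots+\xi_{n-1}=z_l[n]_q-1$, we get (2).
\end{proof}

Leaving one alphabet free, we obtain a formula for $\nabla_\ast^k\nabla^m e_n$ in terms of the plethysms $e_n[\X\,[u]_q]$.

\begin{corollary}\label{cor:free}
If $f_1,\dots,f_k$ are cyclic and $f_0$ is arbitrary, then
\[ C_m(f_0,\dots,f_k)=q^{m\binom n2}\sum_{D_1,\dots,D_k}q^{\maj(D_1)+\dots+\maj(D_k)-(n-1)(u-1)}\ \frac{\big\langle e_n[\X\,[u]_q],f_0\big\rangle}{[u]_q}, \]
where $D_i$ runs over $\DD(f_i)$ and $u=1+mn+|D_1|+\dots+|D_k|$.
\end{corollary}

\begin{proof}[\bf Proof]
Substitute Proposition~\ref{prop:eigen}(1) into \eqref{eq:master} for $i\geq1$, and apply \eqref{eq:en} to each term.
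\end{proof}

\section{Schur expansions}\label{sec:schur}

For a Laurent polynomial $\varphi(z)$, put $\LL(\varphi)=[n]_q\sum_lc_l\,\varphi(z_l)$. For any $\kappa\in\ZZ^n$, let
\[ s_\kappa(x_0,\dots,x_{n-1})=\frac{\det\big(x_i^{\kappa_r+n-r}\big)}{\det\big(x_i^{n-r}\big)},\qquad 0\leq i\leq n-1,\quad 1\leq r\leq n. \]
If $\kappa$ is weakly decreasing, this is the character of a rational $GL_n$-module. It is then a nonzero Laurent polynomial with nonnegative integer coefficients. The next lemma is the numerical form of Bott's theorem on projective space.

\begin{lemma}\label{lem:bott}
Let $E\geq0$, let $\nu=(\nu_1,\dots,\nu_{n-1})$ be a partition with at most $n-1$ nonzero parts, and put $j=E+|\nu|-n+1$. Then
\[ \LL\Big(z^E\,s_\nu\big[z[n]_q-1\big]\Big)=
\begin{cases}
q^{-\binom{n-1}2}\,s_{(\nu,-j)}(1,q,\dots,q^{n-1})&\text{if }j\geq0,\\
0&\text{if }j<0.
\end{cases} \]
In particular, $\LL(z^E)=q^{\binom n2-(n-1)E}\qbin E{n-1}$.
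\end{lemma}

\begin{proof}[\bf Proof]
Set $x_i=q^i$ and $a=n-1-l$. We have
\[ \prod_{i\neq l}\frac1{1-x_l/x_i}=\frac{(-1)^aq^{\binom{a+1}2}}{(q)_a(q)_l},\qquad\text{so that}\qquad [n]_q\,c_l=\frac{q^{-\binom{n-1}2}\,x_l^{n-1}}{\prod_{i\neq l}(1-x_l/x_i)}. \]
Also $z_l=x_l^{-1}$ and $z_l[n]_q-1=\sum_{i\neq l}x_i/x_l$. The left-hand side is therefore
\[ q^{-\binom{n-1}2}\sum_{l=0}^{n-1}\frac{x_l^{-j}\,s_\nu(x_i:i\neq l)}{\prod_{i\neq l}(1-x_l/x_i)}=q^{-\binom{n-1}2}\,s_{(\nu,-j)}(x_0,\dots,x_{n-1}), \]
by expanding the numerator of $s_{(\nu,-j)}$ along its last column.

If $j<0$, then $1\leq-j\leq n-1-|\nu|\leq n-1-\ell(\nu)$. The exponents $\nu_r+n-r$ with $\ell(\nu)<r\leq n-1$ take all the values $1,\dots,n-1-\ell(\nu)$. So two columns coincide and the determinant vanishes.

For $\nu=\varnothing$ and $j\geq0$, the character is $h_j(x_0^{-1},\dots,x_{n-1}^{-1})=q^{-(n-1)j}\qbin{j+n-1}{n-1}$. This gives the last assertion.
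\end{proof}

Now fix $\lambda^0,\dots,\lambda^k\vdash n$. Let $I$ be the set of indices for which $\lambda^i=(n-d_i,1^{d_i})$ is a hook, and put $d=\sum_{i\in I}d_i$. Define $b_\nu\in\N$ by
\[ \prod_{i\in I}e_{d_i}=\sum_{\nu\vdash d}b_\nu\,s_\nu . \]
Let $\TT=(T_i)_{i\notin I}$ run over the tuples with $T_i\in\SYT(\lambda^i)$, and let $\maj(\TT)$ and $\cdes(\TT)$ denote the sums of these statistics over the tuple.

\begin{proposition}\label{prop:general}
With $j(\TT)=mn+\cdes(\TT)+d-n+1$, we have
\[ [n]_q\,C_m(s_{\lambda^0},\dots,s_{\lambda^k})=q^{m\binom n2-\binom{n-1}2}\sum_{j(\TT)\geq0}\ \sum_{\ell(\nu)<n}b_\nu\,q^{\maj(\TT)}\,s_{(\nu,-j(\TT))}(1,q,\dots,q^{n-1}). \]
\end{proposition}

\begin{proof}[\bf Proof]
By \eqref{eq:master}, Theorem~\ref{thm:ARR} and Proposition~\ref{prop:eigen}, the left-hand side equals
\begin{equation}\label{eq:expanded}
q^{m\binom n2}\sum_{\TT}\sum_\nu b_\nu\,q^{\maj(\TT)}\,\LL\Big(z^{mn+\cdes(\TT)}\,s_\nu\big[z[n]_q-1\big]\Big).
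\end{equation}
The alphabet $z_l[n]_q-1$ has $n-1$ letters, so only the $\nu$ with $\ell(\nu)<n$ contribute. Apply Lemma~\ref{lem:bott}.
\end{proof}

\begin{proof}[\bf Proof of Theorems~\ref{thm:formula} and \ref{thm:schur}]
For Theorem~\ref{thm:formula}, take $I=\varnothing$ in \eqref{eq:expanded} and use the value of $\LL(z^E)$.

In general, every term of Proposition~\ref{prop:general} lies in $\N[q,q^{-1}]$. Since each $d_i<n$, there is a $\nu$ with $b_\nu>0$ and $\ell(\nu)<n$. So the sum is nonzero exactly when $j(\TT)\geq0$ for some $\TT$. By Lemma~\ref{lem:max}, the largest value of $\cdes(\TT)+d$ is $\sum_i(n-\lambda^i_1)$. This proves Theorem~\ref{thm:schur}.
\end{proof}

\begin{example}
For $n=4$, Theorem~\ref{thm:formula} gives
\[ C_0(s_{22},s_{22})=\frac{q^6}{[4]_q}\,(q^2+q^4)^2\,q^{-12}\,[4]_q=q^{-2}+2+q^2 . \]
This agrees with the entry $q^2+qt+t^2+1$ in the table for $\nabla_\ast e_4$ in \cite{BHIR}.
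\end{example}

\subsection{Notable special cases}
On the boundary of the nonvanishing region the sum collapses to a product.

\begin{corollary}
If $\sum_i(n-\lambda^i_1)=n-1$, then, up to a power of $q$,
\[ C_0(s_{\lambda^0},\dots,s_{\lambda^k})=[n]_q^{\,k}\,\prod_{i=0}^k\frac{s_{(\lambda^i)'}(1,q,\dots,q^{\lambda^i_1-1})}{[\lambda^i_1]_q}. \]
\end{corollary}

\begin{proof}[\bf Proof]
All equalities in this proof are up to powers of $q$. Let $A_\lambda$ be the leading coefficient of $K_{s_\lambda}(z)$ if $\lambda$ is not a hook, and let $A_\lambda=e_r[[n]_q]$ if $\lambda=(n-r,1^r)$.

Only $j(\TT)=0$ occurs in Proposition~\ref{prop:general}, and the condition $\ell(\nu)<n$ is automatic since $d<n$. Hence $[n]_q\,C_0=\prod_iA_{\lambda^i}$. In the same way, Lemma~\ref{lem:bott} gives
\[ [n]_q\sum_lc_l\,z_l^{\lambda_1-1}\langle H_l,s_\lambda\rangle=A_\lambda . \]
By \eqref{eq:en} with $u=\lambda_1$, the left-hand side is $[n]_q\,s_{\lambda'}[[\lambda_1]_q]/[\lambda_1]_q$.
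\end{proof}

The coefficients of $\nabla_\ast^k\nabla^me_n$ are Laurent polynomials in $q$ and $t$, being equivariant Euler characteristics on the punctual Hilbert scheme \cite{Hai02}. So the specializations $t=1$ and $t=1/q$ agree at $q=1$, and our formulas count the paths of \cite{BHIR}. Write $\mathcal E_{n-1}(z)=\sum_{w\in S_{n-1}}z^{\des(w)+1}$ for the Eulerian polynomial.

\begin{corollary}
The number of multi-labeled Dyck paths in the $kn\times n$ rectangle, in which each of the $k+1$ labelings is a permutation of $1,\dots,n$, is
\[ n^k\sum_{e\geq0}(e+1)^{n-1}\,[z^e]\,\mathcal E_{n-1}(z)^k . \]
\end{corollary}

\begin{proof}[\bf Proof]
By \cite[Theorem 1.3]{BHIR}, this number is $C_0(h_1^n,\dots,h_1^n)$ at $q=1$. Rotating a permutation until $n$ comes last shows that $K_{h_1^n}=n\,\mathcal E_{n-1}$ at $q=1$. Now use Corollary~\ref{cor:free}, with $\langle e_n[u\X],h_1^n\rangle=u^n$.
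\end{proof}

For $n=3$ and $k=2$ this gives $9\,(9+32+25)=594$. It is the sum of the coefficients of the corresponding polynomial $q^6+7q^5+26q^4+67q^3+134q^2+196q+163$ in \cite{BHIR}.

\section{Removing the denominator}\label{sec:divide}

Since $\langle e_n[\X\,[u]_q],h_\alpha\rangle=\prod_jq^{\binom{\alpha_j}2}\qbin u{\alpha_j}$, Corollary~\ref{cor:free} leads to the quotients $\frac1{[u]_q}\prod_j\qbin u{\alpha_j}$. In general these are not polynomials. We will see that summing over an orbit of the rotation both clears the poles and gives positivity.

\begin{proposition}\label{prop:divide}
Let $\alpha=(\alpha_1,\dots,\alpha_r)$ be a composition of $n$, and let $u$ be an integer with $u\geq\alpha_j$ for all $j$ and $u>\alpha_1$. Let $\pi$ be a permutation of a finite set $Y$, and suppose that $\sigma\colon Y\to\ZZ$ and $a\colon Y\to\N$ satisfy
\begin{equation}\label{eq:orbit}
\sigma(\pi y)=\sigma(y)+(u-1)-n\,a(y)\qquad\text{for all }y\in Y.
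\end{equation}
Then
\[ \frac1{[u]_q}\prod_{j=1}^r\qbin u{\alpha_j}\ \sum_{y\in Y}q^{\sigma(y)}\ \in\ \N[q,q^{-1}]. \]
\end{proposition}

If $\alpha_1=1$ the denominator cancels and there is nothing to prove. So, until the end of the proof, assume that $2\leq\alpha_1<u$.

\subsection{Counting in numerical semigroups}
Consider the $n-1$ variables
\[ v_{j,i},\qquad 1\leq j\leq r,\quad 1\leq i\leq\alpha_j,\quad (j,i)\neq(1,1), \]
where $v_{j,i}$ has degree $i$. Let $\mathcal W$ be the multiset union of the integer intervals $(u-\alpha_j,u]$, with $u$ and $u-1$ removed from the first interval. It consists of $n-2$ positive integers.

For a nonempty set $J$ of variables, let $\Sigma_J$ be the additive semigroup generated by their degrees. Let $N_J$ be the number of members of $\mathcal W$ that lie in $\Sigma_J$, counted with multiplicity.

\begin{lemma}\label{lem:semigroup}
For every such $J$,
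\begin{enumerate}
\item $N_J+\chi(u-1\in\Sigma_J)+\chi(n\in\Sigma_J)\geq|J|$;
\item $N_J\geq|J|-1$.
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof]
Write $\Sigma=\Sigma_J$. If $1\in\Sigma$, then $N_J=n-2$ and both claims are clear. Assume that $1\notin\Sigma$.

For $b\in\Sigma$, the number $|\Sigma\cap(x,x+b]|$ is a weakly increasing function of the integer $x\geq0$, because $x+1\in\Sigma$ implies $x+1+b\in\Sigma$. Taking for $b$ the largest element of a set $K$, we deduce the following.
\begin{quote}
$(\star)$ If $K\subseteq\Sigma\cap[1,c]$, then any $c$ consecutive positive integers include at least $|K|$ elements of $\Sigma$.
\end{quote}
Let $J_j\subseteq[2,\alpha_j]$ be the set of degrees of the variables $v_{j,i}$ in $J$, and let $w_j=|\Sigma\cap(u-\alpha_j,u]|$. By $(\star)$ we have $w_j\geq|J_j|$, and by definition
\[ N_J=\sum_jw_j-\chi(u\in\Sigma)-\chi(u-1\in\Sigma). \]
Applying $(\star)$ to the interval $(u-\alpha_j,u-1]$, we also see that
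\begin{equation}\label{eq:spare}
w_j\geq|J_j|+1\qquad\text{if }u\in\Sigma\text{ and }\alpha_j\notin J_j.
\end{equation}

Claim (1) needs an argument only when $u\in\Sigma$ and $n\notin\Sigma$. As $n=\sum_j\alpha_j$, some $\alpha_j$ is then outside $\Sigma$, and \eqref{eq:spare} applies.

Claim (2) needs an argument only when both $u-1$ and $u$ lie in $\Sigma$. It then suffices to show that $w_1\geq|J_1|+1$. Put $b=\alpha_1$.
\begin{itemize}
\item If $b\notin J_1$, this is \eqref{eq:spare}.
\item Suppose $b\in J_1$ and $b-1\notin J_1$. By $(\star)$, the interval $(u-b,u-2]$ has at least $|J_1|-1$ elements of $\Sigma$. To these we add $u-1$ and $u$.
\item Suppose $b-1,b\in J_1$. As $u-b\geq1$, monotonicity for the step $b-1$ gives
\[ |\Sigma\cap(u-b,u-1]|\geq|\Sigma\cap(1,b]|\geq|J_1|. \]
To these elements we add $u$.\qedhere
\end{itemize}
\end{proof}

\subsection{A complete intersection}
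Counting degrees in semigroups is the usual way to test general weighted complete intersections, as in \cite{IF}. Let $P$ be the polynomial ring over $\CC$ in the variables $v_{j,i}$, with the grading above.

\begin{lemma}\label{lem:ci}
There are homogeneous elements $f_1,\dots,f_{n-2},g,h$ of $P$ with the following properties. The degrees of the $f_i$ are the members of $\mathcal W$, while $\deg g=u-1$ and $\deg h=n$. The $f_i$ form a regular sequence, and the origin is the only common zero of $f_1,\dots,f_{n-2},g,h$.
\end{lemma}

\begin{proof}[\bf Proof]
Let $O_J\subset\CC^{n-1}$ be the set of points whose nonzero coordinates are exactly those in $J$. If $e\in\Sigma_J$, some monomial of degree $e$ has no zero on $O_J$. Hence, given a closed subset of $O_J$, a general form of degree $e$ does not vanish identically on any of its irreducible components.

Choose $f_1,\dots,f_{n-2},g,h$ one after another, each general for all the finitely many $J$ at once. (A form is $0$ if there is no monomial of its degree.) Every form whose degree lies in $\Sigma_J$ lowers the dimension of the common zero set in $O_J$, unless that set is already empty.

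By Lemma~\ref{lem:semigroup}(2), the zero set of the $f_i$ has dimension at most $1$. As there are $n-2$ forms in $n-1$ variables, they form a regular sequence. By Lemma~\ref{lem:semigroup}(1), the zero set of all the forms meets each $O_J$ in finitely many points. It is stable under the action of $\CC^\ast$ defined by the grading, whose orbits in $O_J$ are infinite. So it does not meet any $O_J$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:divide}]
The ring $R=P/(f_1,\dots,f_{n-2})$ is Cohen--Macaulay of dimension one. Its Hilbert series is $\prod_{w\in\mathcal W}(1-q^w)\big/\prod_{(j,i)}(1-q^i)$, so
\begin{equation}\label{eq:hilb}
(1-q^{u-1})\Hilb(R)=\frac1{[u]_q}\prod_{j=1}^r\qbin u{\alpha_j}.
\end{equation}
Let $M$ be the free graded $R$-module with basis $(\varepsilon_y)_{y\in Y}$, where $\deg\varepsilon_y=\sigma(y)$. For $c\in\CC$, define an endomorphism of $M$ by
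\[ \Phi(\varepsilon_y)=g\,\varepsilon_y-c\,h^{a(y)}\varepsilon_{\pi y}. \]
By \eqref{eq:orbit}, $\Phi$ is homogeneous of degree $u-1$.

Summing \eqref{eq:orbit} over a cycle of $\pi$ of length $p$ shows that the values of $a$ on the cycle add up to $p(u-1)/n$, which is therefore a positive integer. Hence $\det\Phi$ is the product, over the cycles of $\pi$, of the elements
\[ g^p-c^p\,h^{p(u-1)/n}. \]
Pick a nonzero point on each irreducible component of $\operatorname{Spec}R$. By Lemma~\ref{lem:ci}, $g$ and $h$ do not both vanish at such a point. So, for all but finitely many $c$, $\det\Phi$ is nonzero at each of these points. Since $R$ has no embedded primes, $\det\Phi$ is then a nonzerodivisor.

It follows that $\Phi$ is injective and that its cokernel is finite dimensional. The Hilbert series of the cokernel is $(1-q^{u-1})\Hilb(R)\sum_yq^{\sigma(y)}$, and \eqref{eq:hilb} completes the proof.
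\end{proof}

\begin{remark}\label{rem:sharp}
The hypothesis $u>\alpha_1$ cannot be dropped. Take $\alpha=(3)$ and $u=3$, and let $\pi$ be a $3$-cycle along which $\sigma$ takes the values $0,2,4$ and $a$ takes the values $0,0,2$. The expression in Proposition~\ref{prop:divide} is then $(1+q^2+q^4)/[3]_q=1-q+q^2$.
\end{remark}

\subsection{Monomial expansions}
We can now prove a common generalization of the two parts of Theorem~\ref{thm:integral}.

\begin{theorem}\label{thm:cyclic}
Let $f_1,\dots,f_k$ be cyclic and let $\alpha\vdash n$. If $m\geq1$, or if $\alpha$ is not a rectangle, then $C_m(h_\alpha,f_1,\dots,f_k)\in\N[q,q^{-1}]$.
\end{theorem}

\begin{proof}[\bf Proof]
Group the terms of Corollary~\ref{cor:free} according to $u$. Let $Y$ be the multiset of tuples $y=(D_1,\dots,D_k)$, with $D_i\in\DD(f_i)$, such that $1+mn+\sum_i|D_i|=u$. Put $\sigma(y)=\sum_i\maj(D_i)$. Up to a power of $q$, the contribution of $u$ is
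\[ \frac1{[u]_q}\prod_j\qbin u{\alpha_j}\ \sum_{y\in Y}q^{\sigma(y)}. \]
This is zero if $u$ is less than the largest part of $\alpha$, or if $Y$ is empty. Otherwise $u$ exceeds the smallest part of $\alpha$. Indeed, either $\alpha$ has two different parts, or $m\geq1$ and so $u>n$. We list the smallest part first.

The multiset $Y$ is invariant under simultaneous rotation of the $D_i$. Regarding repeated members as distinct, lift this rotation to a permutation $\pi$ of $Y$. By \eqref{eq:rotate}, condition \eqref{eq:orbit} holds with
\[ a(y)=m+\#\{i\mid n-1\in D_i\}. \]
Proposition~\ref{prop:divide} now applies.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:integral}]
Part (1) follows from Theorem~\ref{thm:cyclic}, because every $h_{\alpha^i}$ is cyclic and $C_m$ is symmetric in its arguments. For part (2), note that $\langle H_l,h_n\rangle=1$. Hence \eqref{eq:master} gives
\[ C_m(s_{\lambda^0},\dots,s_{\lambda^k})=C_m(h_n,s_{\lambda^0},\dots,s_{\lambda^k}), \]
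and the $s_{\lambda^i}$ are cyclic by Theorem~\ref{thm:ARR}.
\end{proof}

\section{On power sums}\label{sec:power}

We keep the notation of Proposition~\ref{prop:general}. Theorem~\ref{thm:power} is immediate from the following formula.

\begin{proposition}
Let $m\geq1$. At $t=1/q$, the coefficient of $s_{\lambda^0}\otimes\cdots\otimes s_{\lambda^k}$ in $\nabla_\ast^k\nabla^m\omega(p_n)$ is
\[ q^{(m-1)\binom n2}\sum_{\TT}\ \sum_{\ell(\nu)<n}b_\nu\,q^{\maj(\TT)}\,s_{(\nu,-j)}(1,q,\dots,q^{n-1}), \]
where $j=(m-1)n+\cdes(\TT)+d\geq0$.
\end{proposition}

\begin{proof}[\bf Proof]
By \eqref{eq:pn} and Proposition~\ref{prop:eigen}, the coefficient equals
\[ q^{1-n+m\binom n2}\sum_{\TT}\sum_{\ell(\nu)<n}b_\nu\,q^{\maj(\TT)}\,\LL\Big(z^{mn+\cdes(\TT)-1}\,s_\nu\big[z[n]_q-1\big]\Big). \]
The exponent of $z$ is nonnegative because $m\geq1$. Apply Lemma~\ref{lem:bott}, noting that $n-1+\binom{n-1}2=\binom n2$.
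\end{proof}

When no $\lambda^i$ is a hook, the coefficient becomes
\[ q^{(m-1)\binom n2}\sum_{\TT}q^{\maj(\TT)-(n-1)j}\qbin{j+n-1}{n-1},\qquad j=(m-1)n+\cdes(\TT). \]

\section{Further directions}\label{sec:further}

\subsection{The remaining coefficients}
Theorem~\ref{thm:schur} shows that every Schur coefficient, and hence every monomial coefficient, is nonnegative at each real $q>0$. Coefficientwise positivity without the factor $[n]_q$ is not proved here in three situations: monomial coefficients with $m=0$ in which every $\alpha^i$ is a rectangle, Schur coefficients with $m=0$, and Schur coefficients involving hooks. Remark~\ref{rem:sharp} indicates why a single orbit of the rotation need not suffice when $m=0$.

\begin{problem}
Show that $C_m(s_{\lambda^0},\dots,s_{\lambda^k})\in\N[q,q^{-1}]$ for all shapes and all $m\geq0$.
\end{problem}

\subsection{A major index on multi-labeled Dyck paths}
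The proof of Theorem~\ref{thm:integral} produces graded vector spaces, but no preferred bases. A statistic as requested in \cite[Problem 7.3]{BHIR} would specialize to a solution of the following.

\begin{problem}
Find an explicit statistic on multi-labeled Dyck paths of content $(\alpha^0,\dots,\alpha^k)$ whose generating function is $C_0(h_{\alpha^0},\dots,h_{\alpha^k})$.
\end{problem}

\end{document}
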